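\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\meas}{\operatorname{meas}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title[Visible lattice points in discs and wide annuli]{On the distribution of visible lattice points in discs and wide annuli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the number of visible lattice points in an annulus centred at the origin is asymptotically Gaussian when the width tends to infinity no faster than a small power of the radius. We also show, unconditionally, that the remainder in the primitive circle problem has size at least $\sqrt{t}\,(\log t)^{1/2-o(1)}$ for almost all radii $t$. Hence the theorems of Cram\'er and Heath-Brown on the circle problem fail for visible points.
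\end{abstract}

\maketitle

\section{Introduction}

Let $V(t)$ count the points of $\Z^2$ of norm at most $t$ which are \emph{visible}, that is, have coprime coordinates. The primitive circle problem asks for the behaviour of the remainder $E(t):=V(t)-6t^2/\pi$. If $r(n)$ is the number of representations of $n$ as a sum of two squares, M\"obius inversion gives
\begin{equation}\label{eq:mobius}
E(t)=\sum_{d=1}^\infty\mu(d)P(t/d),\qquad
P(t):=\sum_{1\le n\le t^2}r(n)-\pi t^2 .
\end{equation}

A good deal is known about the statistics of the ordinary remainder $P(t)$, for $t$ chosen uniformly in $[T,2T]$:
\begin{itemize}
\item For the disc, the mean square of $P(t)/\sqrt t$ has a finite limit, by a theorem of Cram\'er \cite{Cramer}. Heath-Brown \cite{HB92} proved that $P(t)/\sqrt t$ has a limiting distribution. This distribution is not Gaussian \cite{BCDL}.
\item For wide annuli, of width $\rho\to\infty$, Bleher and Lebowitz \cite{BL} found that $(P(t+\rho)-P(t))/\sqrt t$ behaves like the difference of two independent variables with Heath-Brown's distribution. The limit is again not Gaussian.
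\item For thin annuli, with $\rho\to0$ more slowly than any power of $T$, Hughes and Rudnick \cite{HR} proved a central limit theorem.
\end{itemize}

Much less is known about $E(t)$, whose size depends on the zeros of the zeta function. Under the Riemann Hypothesis, Wu \cite{Wu} showed that $E(t)\ll t^{221/304+\eps}$. Nowak \cite{Nowak} discussed whether Cram\'er's theorem has a counterpart for visible points, and proved, for every ellipse, the lower bound that such a counterpart would suggest. For the circle it reads
\begin{equation}\label{eq:nowak}
\int_1^Y|E(\sqrt x)|\dd x\gg Y^{5/4}.
\end{equation}
As far as we know this is the best lower bound in the mean, and it has remained open whether $E(t)/\sqrt t$ has a limiting distribution. Recently Ji \cite{Ji} proved a central limit theorem, with variance of order $t\log t$, in a different model: the radius $t$ is fixed, the \emph{centre} is averaged over the whole plane, and only then does $t$ tend to infinity. A logarithm of similar origin occurs in a mean square bound for Ford circles \cite{Ford}.

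Here the centre stays at the origin. We show that visible points behave quite differently from the full lattice. Put
\[
\Delta(t,\rho):=\frac{V(t+\rho)-V(t)-\frac6\pi(2t\rho+\rho^2)}{\sqrt t}
=\frac{E(t+\rho)-E(t)}{\sqrt t}
\]
and define the positive constant
\begin{equation}\label{eq:sigma}
\sigma^2:=\frac3{\pi^4}\sum_{n=1}^\infty\frac{r(n)^2}{n^{3/2}}
\prod_p\Bigl(1-\frac{2\kappa_p}{p(p+1)}\Bigr),
\end{equation}
where $\kappa_p=(3-p^{-3/2})/(1+p^{-3/2})$ if $p\equiv1\pmod 4$, and $\kappa_p=1$ otherwise.

\begin{thm}\label{thm:annuli}
Fix $\eta>0$, and let $\rho=\rho(T)\to\infty$ with $\rho\le T^{1/5-\eta}$. Then
$\frac1T\int_T^{2T}\Delta(t,\rho)^2\dd t\sim2\sigma^2\log\rho$, and for every interval $\mathcal A$,
\[
\lim_{T\to\infty}\frac1T\meas\Bigl\{t\in[T,2T]:
\frac{\Delta(t,\rho)}{\sqrt{2\sigma^2\log\rho}}\in\mathcal A\Bigr\}
=\frac1{\sqrt{2\pi}}\int_{\mathcal A}e^{-x^2/2}\dd x .
\]
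\end{thm}

For the disc itself we find a Gaussian component of size $\sqrt{t\log t}$.

\begin{thm}\label{thm:disc}
For every $\ell>0$,
\[
\limsup_{T\to\infty}\ \sup_{a\in\mathbb R}\ \frac1T\meas\Bigl\{t\in[T,2T]:
a\le\frac{E(t)}{\sqrt{t\log T}}\le a+\ell\Bigr\}
\le\frac{\ell}{\sqrt{2\pi\sigma^2/5}}\,.
\]
Moreover, if $E(t)/\sqrt{t\log T}$ converges in distribution along some sequence $T\to\infty$, then the limit is the convolution of a centred Gaussian of variance $\sigma^2/5$ with a probability measure.
\end{thm}

In particular, if $\delta(T)\to0$ then $|E(t)|\ge\delta(T)\sqrt{t\log t}$ on $[T,2T]$ outside a set of measure $o(T)$. So $E(t)/\sqrt t$ has no limiting distribution, its mean square is $\gg\log T$, and \eqref{eq:nowak} improves to
\[
\int_1^Y|E(\sqrt x)|\dd x\gg Y^{5/4}\sqrt{\log Y}.
\]
Both theorems are unconditional. It is natural to expect that $E(t)/\sqrt{t\log T}$ is itself Gaussian in the limit, with variance $\sigma^2$. We do not prove this, and we give no upper bound for the disc.

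The proof runs along these lines. In Section~\ref{sec:trunc} we replace $E(t)/\sqrt t$ by a trigonometric sum $S_{N,D}$ with frequencies $\sqrt n/d$, where $n\le N$ and $d\le D$. In Section~\ref{sec:dist} we show that this sum is Gaussian, and in Section~\ref{sec:remove} we control the omitted terms in mean square. This scheme, and the use of Liouville's inequality to separate frequencies made of square roots, are as in \cite{HB92,HR}. Since $D$ may be a power of $T$, such spacing bounds reach only finitely many moments. However, each dyadic range of $d$ carries a bounded amount of variance, and these ranges behave like the terms of a lacunary series, in the manner of Salem and Zygmund \cite{SZ}. A Lindeberg argument then needs only fourth moments.

\section{Truncation}\label{sec:trunc}

Write $e(x)=e^{2\pi\ii x}$ and
\[
\av f=\frac1T\int_T^{2T}f(t)\dd t,\qquad \|f\|_p=\av{|f|^p}^{1/p}.
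\]
We assume throughout that $0<\eta<1/5$ and that $T$ is large. Implied constants may depend on $\eta$ and on an arbitrarily small $\eps>0$.

We use two standard mean value estimates for a finite sum $f(t)=\sum_\nu b_\nu e(\lambda_\nu t)$. Majorizing the indicator function of $[T,2T]$ by a Fej\'er kernel gives
\begin{equation}\label{eq:fejer}
\|f\|_2^2\ll\sum_{|\lambda_\nu-\lambda_{\nu'}|\le1/T}|b_\nu b_{\nu'}| .
\end{equation}
If the $\lambda_\nu$ are spaced at least $\delta$ apart, then by \cite{MV}, for any interval $I$,
\begin{equation}\label{eq:MV}
\int_I|f(t)|^2\dd t=\bigl(|I|+O(1/\delta)\bigr)\sum_\nu|b_\nu|^2 .
\end{equation}

We also need the classical bound $P(u)\ll u^{2/3}$ for $u\ge1$, and the truncated Vorono\"\i\ formula \cite[Chapter 13]{Ivic}: for $1\le H\le u^2$,
\begin{equation}\label{eq:voronoi}
P(u)=-\frac{\sqrt u}\pi\sum_{n\le H}\frac{r(n)}{n^{3/4}}
\cos\bigl(2\pi\sqrt n\,u+\tfrac\pi4\bigr)+O\bigl(u^{1+\eps}H^{-1/2}\bigr).
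\end{equation}
Since $P(u)=-\pi u^2$ for $0<u<1$, we have
\begin{equation}\label{eq:trivial}
\sum_{d\ge1}|P(t/d)|\ll t\qquad(t\ge1).
\end{equation}

In view of \eqref{eq:mobius} and \eqref{eq:voronoi}, define
\[
S_{N,D}(t):=-\frac1\pi\sum_{n\le N}\sum_{d\le D}
\frac{r(n)}{n^{3/4}}\frac{\mu(d)}{\sqrt d}
\cos\Bigl(\frac{2\pi\sqrt n}{d}\,t+\frac\pi4\Bigr).
\]
Two of its frequencies $\sqrt n/d$ and $\sqrt{n'}/d'$ coincide exactly when
\begin{equation}\label{eq:param}
(n,d)=(ka^2,ga),\qquad(n',d')=(kb^2,gb),\qquad\gcd(a,b)=1,
\end{equation}
for positive integers $k,g,a,b$. These integers are uniquely determined, and the common frequency is $\sqrt k/g$.

\begin{thm}\label{thm:trunc}
There are numbers $\sigma_N^2\ge0$, tending to $\sigma^2$ as $N\to\infty$, with the following property. Fix $N\ge1$ and a real $\xi$. Let $D\to\infty$ with $D\le T^{1/5-\eta}$, and write $S=S_{N,D}$.
\begin{enumerate}
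\item[(i)] The function $Y(t)=(S(t+D)-S(t))/\sqrt{\log D}$ satisfies
\[
\av{Y^2}\to2\sigma_N^2,\qquad \av{e^{\ii\xi Y}}\to e^{-\sigma_N^2\xi^2}.
\]
\item[(ii)] If $U=U_T$ is real and absolutely continuous on $[T,2T]$, and $\|U'\|_2\ll\sqrt{\log D}/D$, then
\[
\av{e^{\ii\xi(U+S)/\sqrt{\log D}}}
=e^{-\sigma_N^2\xi^2/2}\av{e^{\ii\xi U/\sqrt{\log D}}}+o(1).
\]
\end{enumerate}
\end{thm}

Part (ii) says that $S$ is asymptotically independent of any slowly varying function, however large that function may be. This is what lets us treat the disc without knowing the size of the terms with large $d$.

\section{The distribution of $S_{N,D}$}\label{sec:dist}

Fix $N$ and let $A=N!$. For $n\le N$ write $n=qu^2$ with $q$ squarefree. Then $\sqrt n/d=\alpha_q/m$, where $\alpha_q=A\sqrt q$ and $m=Ad/u$ is an integer. Collecting equal frequencies,
\begin{equation}\label{eq:collected}
S_{N,D}(t)=\Re\sum_{\substack{q\le N\\ q\text{ squarefree}}}\ \sum_{m\le AD}
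c_q(m)\,e(\alpha_qt/m),\qquad c_q(m)\ll_N m^{-1/2}.
\end{equation}
For $q\ne q'$ the ratio $\alpha_q/\alpha_{q'}$ is a quadratic irrational.

\begin{proof}[Proof of Theorem~\ref{thm:trunc}]
The difference $S(t+D)-S(t)$ also has the form \eqref{eq:collected}, with coefficients $c_q(m)(e(\alpha_qD/m)-1)$. We apply Proposition~\ref{prop:clt} below with $AD$ in place of $D$, $\eta/2$ in place of $\eta$, and $\xi\sqrt{\log(AD)/\log D}$ in place of $\xi$. For (i) we apply it to this difference with $U=0$, and for (ii) to $S$ itself. Proposition~\ref{prop:var} evaluates the two variances.
\end{proof}

\subsection{The variance}

\begin{prop}\label{prop:var}
For fixed $N$, as $D\to\infty$,
\begin{align*}
\tfrac12\sum_{q,m}|c_q(m)|^2&=(\sigma_N^2+o(1))\log D,\\
\tfrac12\sum_{q,m}|c_q(m)|^2\,|e(\alpha_qD/m)-1|^2&=(2\sigma_N^2+o(1))\log D,
\end{align*}
where $\sigma_N^2\to\sigma^2$ as $N\to\infty$.
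\end{prop}

\begin{proof}
Let $\chi_{ab}$ be the indicator function of the squarefree integers coprime to $ab$. By \eqref{eq:param} the first sum equals
\begin{equation}\label{eq:diag}
\frac1{2\pi^2}\sum_{\substack{\gcd(a,b)=1\\ ka^2,\,kb^2\le N}}
\frac{\mu(a)\mu(b)r(ka^2)r(kb^2)}{k^{3/2}(ab)^2}
\sum_{g\le D/\max(a,b)}\frac{\chi_{ab}(g)}g .
\end{equation}
The second sum is the same, with an extra factor $2-2\cos(2\pi D\sqrt k/g)$ in the inner sum.

Write $\chi_{ab}(g)=\sum_{f\mid g}\beta(f)$. Then $\sum_f|\beta(f)|/f<\infty$, and
\[
\sum_f\frac{\beta(f)}f=\frac6{\pi^2}\prod_{p\mid ab}\frac p{p+1}=:\gamma(ab).
\]
For real $x$ and $y\ge2$,
\begin{equation}\label{eq:conv}
\sum_{g\le y}\frac{\chi_{ab}(g)e(x/g)}g
=\sum_f\frac{\beta(f)}f\sum_{h\le y/f}\frac1h\,e\Bigl(\frac{x/f}h\Bigr).
\end{equation}
Each inner sum is at most $1+\log y$ in modulus. When $x=0$, dominated convergence shows that \eqref{eq:conv} is asymptotic to $\gamma(ab)\log y$.

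When $x\asymp y$ we claim that \eqref{eq:conv} is $o(\log y)$; the same estimate is used in \cite{Ji}. It suffices to show that $\sum_{h\le y}e(x/h)/h=o(\log y)$. The terms with $h\le y^\eps$ or $h>y^{1-\eps}$ contribute at most $2\eps\log y+O(1)$. If $y^\eps\le H\le y^{1-\eps}$, van der Corput's derivative tests \cite[Chapter 2]{GK} bound the sum of $e(x/h)$ over any subinterval of $(H,2H]$ by $O(H^{1-c})$, with $c=c(\eps)>0$. By partial summation the remaining terms contribute $O_\eps(1)$, and the claim follows.

This proves both asymptotic formulas, with
\[
\sigma_N^2=\frac1{2\pi^2}\sum_{\substack{\gcd(a,b)=1\\ ka^2,\,kb^2\le N}}
\frac{\mu(a)\mu(b)\gamma(ab)\,r(ka^2)r(kb^2)}{k^{3/2}(ab)^2}.
\]
As $N\to\infty$ the series converges absolutely. The function $r_0=r/4$ is multiplicative, so the limit is
\[
\frac{16}{2\pi^2}\cdot\frac6{\pi^2}\prod_p\Bigl(A_p-\frac{2B_p}{p(p+1)}\Bigr),
\]
where, with $z=p^{-3/2}$,
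\[
A_p=\sum_{j\ge0}r_0(p^j)^2z^j,\qquad B_p=\sum_{j\ge0}r_0(p^j)r_0(p^{j+2})z^j .
\]
If $p\not\equiv1\pmod4$ then $r_0(p^{j+2})=r_0(p^j)$, so $B_p=A_p$. Otherwise $r_0(p^j)=j+1$, so $A_p=(1+z)/(1-z)^3$ and $B_p=(3-z)/(1-z)^3$. In both cases $B_p=\kappa_pA_p$. Since $16\prod_pA_p=\sum_n r(n)^2n^{-3/2}$, the limit is \eqref{eq:sigma}.
\end{proof}

\subsection{The characteristic function}

The next result makes no use of the signs of the coefficients. In this subsection implied constants may also depend on $C$ and on the $\alpha_q$.

\begin{prop}\label{prop:clt}
Fix $C>0$ and finitely many numbers $\alpha_q>0$ such that $\alpha_q/\alpha_{q'}$ is a quadratic irrational whenever $q\ne q'$. Let $D\to\infty$ with $D\le T^{1/5-\eta}$, and put $L=\log D$. For complex numbers $c_q(m)$, possibly depending on $T$, with $|c_q(m)|\le Cm^{-1/2}$, set
\[
X(t)=\Re\sum_q\sum_{m\le D}c_q(m)e(\alpha_qt/m),\qquad
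v=\frac1{2L}\sum_q\sum_{m\le D}|c_q(m)|^2 .
\]
Then $\|X\|_2^2=(v+o(1))L$. If $U$ is real and absolutely continuous with $\|U'\|_2\le C\sqrt L/D$, then uniformly for bounded $\xi$,
\[
\av{e^{\ii\xi(U+X)/\sqrt L}}=e^{-v\xi^2/2}\av{e^{\ii\xi U/\sqrt L}}+O(L^{-1/10}).
\]
\end{prop}

By Liouville's inequality, if $q\ne q'$ then
\begin{equation}\label{eq:liouville}
|\alpha_qu-\alpha_{q'}u'|\gg1/|u|\qquad(u,u'\in\Z,\ u\ne0).
\end{equation}
So the numbers $\pm\alpha_q/m$ with $m\le D$ are spaced $\gg D^{-3}$ apart, and \eqref{eq:MV} applies to any sum with these frequencies. This already gives the formula for $\|X\|_2^2$.

For the rest we need to count quadruples of frequencies. Put $w=\lfloor L^{1/5}\rfloor$.

\begin{lem}\label{lem:count}
Let $\alpha,\alpha'$ be among the $\alpha_q$, and let $2^w\le K\le K'\le\min(2^wK,D)$. Consider positive integers $m_1,m_2\le K$ and $m_3,m_4\le K'$ with
\begin{equation}\label{eq:quad}
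\Bigl|\alpha\Bigl(\frac1{m_1}-\frac1{m_2}\Bigr)-\alpha'\Bigl(\frac1{m_3}-\frac1{m_4}\Bigr)\Bigr|\le\frac1T .
\end{equation}
Call a solution trivial if $(m_1,m_3)=(m_2,m_4)$, or if $\alpha=\alpha'$ and $(m_1,m_2)=(m_3,m_4)$. Then there are $O(2^{-w/2}KK')$ nontrivial solutions.
\end{lem}

\begin{proof}
Suppose first that $\alpha=\alpha'$. As $D^4=o(T)$, the left side of \eqref{eq:quad} must vanish. Thus $(m_1,-m_2,-m_3,m_4)$ lies on Cayley's cubic surface $\sum_{i=1}^41/x_i=0$. Heath-Brown \cite{HB03} proved that this equation has $O(B(\log B)^6)$ primitive integer solutions with $0<|x_i|\le B$ in which no two coordinates sum to zero. Summing over the common divisor, we get $O(K'(\log K')^7)$ nontrivial solutions of \eqref{eq:quad}. This suffices, because $K'\le K^2$ and $K\ge2^w$.

Now let $\alpha\ne\alpha'$. Put $u=(m_2-m_1)m_3m_4$ and $u'=(m_4-m_3)m_1m_2$. Then $|u|\le KK'^2$ and
\[
|\alpha u-\alpha'u'|\le\delta:=K^2K'^2/T=o(1).
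\]
So $u$ determines $u'$, and if one of them vanishes then so does the other, in which case the solution is trivial. By \eqref{eq:liouville}, the integers $u$ which satisfy this inequality for some $u'$ are spaced $\gg1/\delta$ apart, and $0$ is one of them. Hence there are $O(KK'^2\delta)$ nonzero values of $u$. Since $m_3m_4\mid u$ and $m_1m_2\mid u'$, each gives $O(D^\eps)$ quadruples. The total is
\[
\ll KK'D^{5+\eps}/T\ll KK'D^{-\eta}\ll2^{-w/2}KK'. \qedhere
\]
\end{proof}

We split $X$ into blocks of increasing frequency. Let $J=\lfloor\log_2D\rfloor$ and $K_j=2^{-j}D$. For $0\le j\le J$ let $X_j$ be the part of $X$ with $K_j/2<m\le K_j$, and let $v_j=\frac12\sum|c_q(m)|^2$, summed over the same terms. Then $X=\sum_jX_j$ and $vL=\sum_jv_j$. By \eqref{eq:MV},
\begin{equation}\label{eq:blocks}
v_j\ll1,\qquad\|X_j\|_2\ll1,\qquad\|X_j'\|_2\ll1/K_j .
\end{equation}

\begin{lem}\label{lem:decor}
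We have $\|X_l\|_4\ll1$ for $0\le l\le J-w$. Furthermore, let $w\le j\le J-w$, and let $g$ be absolutely continuous with $|g|\le1$ and $\|g'\|_2\ll2^{-w}/K_j$. Then
\[
\av{gX_j},\qquad\av{g\,(X_j^2-v_j)},\qquad\av{gX_jX_l}\quad(j-w\le l<j)
\]
are all $O(2^{-w/4})$.
\end{lem}

\begin{proof}
Let $0\le l\le j\le J-w$ with $j-l\le w$, and put $K=K_j$, $K'=K_l$. Expand the product $X_jX_l$. Terms of frequency zero occur only when $l=j$, and then they add up to $v_j$. The other terms make up $O(1)$ sums of the form
\begin{equation}\label{eq:pairsum}
\sum_{(m,m')\in\mathcal P}b(m,m')\,e(\lambda t),\qquad
\lambda=\frac\alpha m\pm\frac{\alpha'}{m'}\ne0,
\end{equation}
and their complex conjugates. Here $\mathcal P$ is a set of pairs in $(K/2,K]\times(K'/2,K']$, and $b\ll(KK')^{-1/2}$.

For any such $\mathcal P$ and any coefficients $b$, we have
\begin{equation}\label{eq:pairbound}
\Bigl\|\sum_{\mathcal P}b(m,m')e(\lambda t)\Bigr\|_2^2
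\ll\max|b|^2\,\bigl(\#\mathcal P+2^{-w/2}KK'\bigr).
\end{equation}
Indeed, by \eqref{eq:fejer} we must count $(m_1,m_3),(m_2,m_4)\in\mathcal P$ whose frequencies differ by at most $1/T$. For the minus sign this condition is \eqref{eq:quad}. Trivial solutions of the first kind number $\#\mathcal P$, and those of the second kind are excluded because $\lambda\ne0$. For the plus sign it is \eqref{eq:quad} with $m_3$ and $m_4$ interchanged, and there are at most $2\#\mathcal P$ trivial solutions. So \eqref{eq:pairbound} follows from Lemma~\ref{lem:count}. Taking $l=j$ gives $\|X_l^2-v_l\|_2\ll1$, which is the first assertion.

If $B$ is a trigonometric sum without constant term and $\widetilde B$ is its termwise primitive, integration by parts gives
\begin{equation}\label{eq:parts}
|\av{gB}|\le\frac2T\sup|\widetilde B|+\|g'\|_2\,\|\widetilde B\|_2 .
\end{equation}
For $B=X_j$ we have $\sup|\widetilde B|\ll D^{3/2}$ and $\|\widetilde B\|_2\ll K$. Hence $\av{gX_j}\ll2^{-w}$.

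Finally, split \eqref{eq:pairsum} according to whether $|\lambda|\le2^{-w/2}/K$ or not. In the first part, each $m'$ allows $O(1+2^{-w/2}K)=O(2^{-w/2}K)$ values of $m$. By \eqref{eq:pairbound} this part has $L^2$ norm $O(2^{-w/4})$. If $B$ is the second part, then $\sup|\widetilde B|\ll D^3$, and $\|\widetilde B\|_2\ll2^{w/2}K$ by \eqref{eq:pairbound}. So \eqref{eq:parts} gives $\av{gB}\ll2^{-w/2}$, and the same bound holds for $\overline B$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:clt}]
For $-1\le j\le J$ put
\[
Y_j=(U+X_0+\dots+X_j)/\sqrt L,\qquad\psi_j=\av{e^{\ii\xi Y_j}},
\]
so that $Y_{-1}=U/\sqrt L$. By \eqref{eq:blocks}, $\psi_j-\psi_{j-1}\ll L^{-1/2}$. Hence for every $0\le j\le J$,
\begin{equation}\label{eq:crude}
\psi_j=e^{-v_j\xi^2/2L}\psi_{j-1}+O(L^{-1/2}).
\end{equation}

Now let $w\le j\le J-w$, and set
\[
g=e^{\ii\xi Y_{j-w-1}},\qquad x=\frac{X_j}{\sqrt L},\qquad
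y=\frac1{\sqrt L}\sum_{l=j-w}^{j-1}X_l .
\]
By \eqref{eq:blocks} and the hypothesis on $U$,
\[
\|g'\|_2\ll\frac1D+\sum_{0\le l<j-w}\frac1{K_l}\ll\frac{2^{-w}}{K_j},
\]
so Lemma~\ref{lem:decor} applies to $g$. Taylor's formula gives
\begin{align*}
\psi_j-\psi_{j-1}&=\av{g\,\bigl(e^{\ii\xi(y+x)}-e^{\ii\xi y}\bigr)}\\
&=\av{g\,\bigl(\ii\xi x-\xi^2xy-\tfrac12\xi^2x^2\bigr)}
+O\bigl(\av{|x|(|x|+|y|)^2}\bigr).
\end{align*}
The error term is $O(w^2L^{-3/2})$, by H\"older's inequality and the fourth moment bound. By Lemma~\ref{lem:decor} the main term is $-v_j\xi^2\av g/2L+O(w2^{-w/4})$. Also $\av g=\psi_{j-w-1}=\psi_{j-1}+O(wL^{-1/2})$. Therefore
\begin{equation}\label{eq:fine}
\psi_j=e^{-v_j\xi^2/2L}\psi_{j-1}+O(w^2L^{-3/2}).
\end{equation}
Using \eqref{eq:fine} for $w\le j\le J-w$, and \eqref{eq:crude} for the other $2w$ values of $j$, we obtain
\[
\psi_J=e^{-v\xi^2/2}\psi_{-1}+O(w^2L^{-1/2}).
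\]
Since $w\le L^{1/5}$, this is the assertion.
\end{proof}

\section{Removing the truncation}\label{sec:remove}

We now show that $E(t)/\sqrt t-S_{N,D}(t)$ has small increments over distances up to $D$. Small $d$ are handled by isolating the diagonal and large $d$ by Dirichlet polynomials, a division also used in \cite{GMRR} for squarefree numbers. We start with the large $d$.

\begin{lem}\label{lem:large}
Let $E^*(t)=\sum_{d>T^{2/5}}\mu(d)P(t/d)$. If $2\le D\le T^{1/5-\eta}$ and $0\le h\le D$, then
\[
\|E^*(\cdot+h)-E^*\|_2^2\ll T^{1-\eta/2}.
\]
\end{lem}

\begin{proof}
For $d>3T$ and $t\le 3T$ we have $P(t/d)=-\pi t^2/d^2$. Any set of such terms therefore changes by $O(D)$ when $t$ is replaced by $t+h$. The remaining terms are covered by $O(\log T)$ sums
\[
G(t)=\sum_{K<d\le2K}\mu(d)P(t/d),\qquad T^{2/5}\le K\le3T .
\]
It is enough to prove that $\|G(\cdot+h)-G\|_2^2\ll T^{1-3\eta/4+\eps}$.

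Let $\chi$ be the nontrivial character modulo $4$, and put
\[
Z(s)=4\zeta(s/2)L(s/2,\chi),\qquad M(s)=\sum_{K<d\le2K}\mu(d)d^{-s}.
\]
For $2/3<\Re s<2$ we have $\int_0^\infty P(u)u^{-s-1}\dd u=Z(s)/s$, and so the same transform of $G$ is $M(s)Z(s)/s$. Let $W=T/D$. For $0\le y\le2/W$, Plancherel's theorem on the line $s=1+\ii\tau$ gives
\begin{align*}
\int_0^\infty|G(te^y)-G(t)|^2\frac{\mathrm dt}{t^3}
&=\frac1{2\pi}\int_{-\infty}^\infty|M(s)Z(s)|^2\Bigl|\frac{e^{ys}-1}s\Bigr|^2\dd\tau\\
&\ll I:=\int_{-\infty}^\infty\frac{|M(s)Z(s)|^2}{(W+|\tau|)^2}\dd\tau .
\end{align*}

We pass to additive shifts by the device of Saffari and Vaughan \cite{SV}. If $t\ge T$ and $1/W\le y\le2/W$, then $te^y=(t+h)e^{y'}$ with $y'=y-\log(1+h/t)\in[0,2/W]$. Comparing both $G(t)$ and $G(t+h)$ with $G(te^y)$, and averaging over $y$, we get
\[
|G(t+h)-G(t)|^2\le2W\sum_{x\in\{t,\,t+h\}}\int_0^{2/W}|G(xe^y)-G(x)|^2\dd y .
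\]
Hence $\|G(\cdot+h)-G\|_2^2\ll T^2I$.

Let $H\ge1$. On the critical line, up to height $H$, the fourth moments of $\zeta$ and $L(\cdot,\chi)$ are $O(H^{1+\eps})$. Their twelfth moments are $O(H^{2+\eps})$, by Heath-Brown \cite{HB78} and Meurman \cite{Meurman}. By Cauchy--Schwarz their eighth moments are $O(H^{3/2+\eps})$, and so
\[
\int_{-H}^H|Z(1+\ii\tau)|^4\dd\tau\ll H^{3/2+\eps}.
\]
Applying \eqref{eq:MV} to $M^2$ gives $\int_{-H}^H|M(1+\ii\tau)|^4\dd\tau\ll K^\eps(1+H/K^2)$. Thus
\[
\int_{-H}^H|M(1+\ii\tau)Z(1+\ii\tau)|^2\dd\tau
\ll(HK)^\eps\bigl(H^{3/4}+H^{5/4}/K\bigr).
\]
Summing over $H=2^jW$ with $j\ge0$, we conclude that
\[
T^2I\ll T^\eps\bigl(D^{5/4}T^{3/4}+D^{3/4}T^{5/4}/K\bigr)\ll T^{1-3\eta/4+\eps}. \qedhere
\]
\end{proof}

\begin{lem}\label{lem:rem}
Let $1\le N\le T^{1/10}$ and $2\le D\le T^{1/5-\eta}$, and put
\[
R(t)=E(t)/\sqrt t-S_{N,D}(t).
\]
Then for $0\le h\le D$, with an implied constant depending only on $\eta$,
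\[
\|R(\cdot+h)-R\|_2^2\ll1+N^{-1/3}\log D .
\]
\end{lem}

\begin{proof}
Let $T\le t\le3T$. For $d\le T^{2/5}$ we may apply \eqref{eq:voronoi} to $P(t/d)$ with $H=T^{11/10}$. The error terms add up to $O(T^{9/20+\eps})$, so
\[
R(t)=\bigl(S_{T^{11/10},\,T^{2/5}}(t)-S_{N,D}(t)\bigr)+E^*(t)/\sqrt t+O(1).
\]
By Lemma~\ref{lem:large} and \eqref{eq:trivial}, the increment of $E^*(t)/\sqrt t$ has norm $O(1)$.

The increment of the bracket is the real part of a sum of exponentials $e(t\sqrt n/d)$. It runs over $n\le T^{11/10}$ and $d\le T^{2/5}$ with $n>N$ or $d>D$, and its coefficients are
\[
\ll\frac{r(n)}{n^{3/4}d^{1/2}}\min\Bigl(1,\frac{D\sqrt n}d\Bigr).
\]

\emph{Terms with $n>T^{1/10}$ or $d>T^{1/4}$.} Divide these among $O(\log^2T)$ boxes $Q\le n<2Q$, $K\le d<2K$. By a lemma of Fouvry and Iwaniec \cite[Lemma 1]{FI}, the number of pairs $(n,d),(n',d')$ in such a box with $|\sqrt{n/n'}-d/d'|<\delta$ is
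\[
O\bigl(QK\log(2QK)+\delta Q^2K^2\bigr).
\]
If $|\sqrt n/d-\sqrt{n'}/d'|\le1/T$, that inequality holds with $\delta=2K/(T\sqrt Q)$. So by \eqref{eq:fejer}, the mean square of the terms in one box is
\begin{align*}
&\ll\frac{T^\eps}{Q^{3/2}K}\min\Bigl(1,\frac{D\sqrt Q}K\Bigr)\Bigl(QK+\frac{Q^{3/2}K^3}T\Bigr)\\
&\ll T^\eps\Bigl(\min\Bigl(\frac1{\sqrt Q},\frac DK\Bigr)+\frac{K^2}T\Bigr)
\ll T^{-1/20+\eps}.
\end{align*}
Together the boxes have norm $O(1)$.

\emph{Terms with $n\le T^{1/10}$ and $d\le T^{1/4}$.} Here two distinct frequencies satisfy
\[
\Bigl|\frac{\sqrt n}d-\frac{\sqrt{n'}}{d'}\Bigr|
=\frac{|nd'^2-n'd^2|}{dd'(d'\sqrt n+d\sqrt{n'})}\ge\frac1{2T^{4/5}}>\frac1T .
\]
So only the coincidences \eqref{eq:param} appear in \eqref{eq:fejer}, and the mean square is
\[
\ll\sum_{k,a,b}\frac{r(ka^2)r(kb^2)}{k^{3/2}(ab)^2}
\sum_{\substack{g\ge1\\ ka^2>N\text{ or }ga>D}}\frac1g\min\Bigl(1,\frac{D\sqrt k}g\Bigr)^2 .
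\]
The inner sum is $O(\log(2ak))$ if $ka^2\le N$, and it is always $O(\log(2Dk))$. Hence it is
\[
\ll\log(2ak)+(ka^2/N)^{1/3}\log(2Dk).
\]
Since $r(n)\ll n^\eps$, summing over $k,a,b$ gives $O(1+N^{-1/3}\log D)$.
\end{proof}

We can now prove the two theorems of the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:annuli}]
Fix $N$, take $D=\rho$, and let $Y$ be as in Theorem~\ref{thm:trunc}(i). By \eqref{eq:trivial},
\[
\Delta(t,\rho)=\sqrt{\log\rho}\;Y(t)+R(t+\rho)-R(t)+O(\rho/\sqrt T).
\]
Lemma~\ref{lem:rem} therefore gives
\[
\limsup_{T\to\infty}\bigl\|\Delta(\cdot,\rho)/\sqrt{\log\rho}-Y\bigr\|_2\ll N^{-1/6}.
\]
Apply Theorem~\ref{thm:trunc}(i) and let $N\to\infty$. We find that the mean square of $\Delta/\sqrt{\log\rho}$ tends to $2\sigma^2$, and that its characteristic function tends to $e^{-\sigma^2\xi^2}$. L\'evy's continuity theorem finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:disc}]
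Fix $0<\theta<1/5$, and fix $N$ large enough that $\sigma_N^2>0$. Take $D=T^\theta$, let $R$ be as in Lemma~\ref{lem:rem}, and set
\[
U(t)=\frac1D\int_0^DR(t+h)\dd h .
\]
Then $U$ is absolutely continuous, and $U'(t)=(R(t+D)-R(t))/D$ almost everywhere. By Lemma~\ref{lem:rem} and Minkowski's inequality,
\[
\|U'\|_2\ll\frac{\sqrt{\log D}}D,\qquad\|R-U\|_2^2\ll1+N^{-1/3}\log D .
\]
Put $F(t)=E(t)/\sqrt{t\log T}$. Then $F\sqrt{\log T}=U+S_{N,D}+(R-U)$, so Theorem~\ref{thm:trunc}(ii) gives, for each fixed $\xi$,
\begin{equation}\label{eq:factor}
\av{e^{\ii\xi F}}=e^{-\theta\sigma_N^2\xi^2/2}\av{e^{\ii\xi U/\sqrt{\log T}}}
+O(|\xi|N^{-1/6})+o(1).
\end{equation}

Let $f\ge0$ be smooth and compactly supported, with $f\ge1$ on $[0,\ell]$. Let $\phi$ be the centred Gaussian density of variance $\theta\sigma_N^2$. By Fourier inversion, \eqref{eq:factor} and dominated convergence, we have uniformly in $a$
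\[
\av{f(F-a)}=\av{(f*\phi)\bigl(U/\sqrt{\log T}-a\bigr)}+O_f(N^{-1/6})+o(1).
\]
Moreover $f*\phi\le(2\pi\theta\sigma_N^2)^{-1/2}\int f$ everywhere. Letting in turn $T\to\infty$, $N\to\infty$, $\theta\to1/5$ and $\int f\to\ell$, we obtain the first assertion.

Finally, suppose that along some sequence $F$ converges in distribution to a law with characteristic function $\Phi$. The function $\xi\mapsto\av{e^{\ii\xi U/\sqrt{\log T}}}$ is positive definite. Letting $T\to\infty$ along the sequence in \eqref{eq:factor}, and then $N\to\infty$ and $\theta\to1/5$, we see that $e^{\sigma^2\xi^2/10}\Phi(\xi)$ is positive definite too. It is continuous and equals $1$ at the origin, so by Bochner's theorem it is the characteristic function of a probability measure. This is the second assertion.
\end{proof}

\end{document}
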